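# Center manifolds and Hopf bifurcation for quasilinear hyperbolic equations in any space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a center manifold theorem, with exponential attraction, for quasilinear wave equations on smooth bounded domains of any dimension with Dirichlet conditions. The only dissipativity assumption is that the linearization at the equilibrium has positive mean damping along long rays. The same theorem holds for quasilinear strictly hyperbolic systems on an interval with nonlinear boundary conditions. We deduce the Hopf bifurcation theorem, including exchange of stability. For these classes this answers three questions of Kmit and Recke.

## 1. Introduction

Kmit and Recke [KR1] proved a Fredholm alternative for time-periodic solutions of

$$u_t+u_x+au+bv=f,\quad v_t-v_x+cu+dv=g,\qquad u|_{x=0}=r_0v|_{x=0},\quad v|_{x=1}=r_1u|_{x=1},$$

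under the condition

$$|r_0r_1|\ne \exp\int_0^1(a+d)\,dx. \tag{KR}$$

Their motivation was to find out whether local bifurcation theory works for nonlinear dissipative hyperbolic equations, as it does for ODEs and parabolic equations.

**Previous results.** They later proved Hopf bifurcation for *semilinear* systems [KR2] and *semilinear* wave equations [KR3] in *one* space dimension. Both papers ask whether such theorems exist for quasilinear equations and in higher dimensions. The second also asks whether the direction of bifurcation determines stability, and notes that no proof is available. Both report that H. Koch stated, without proof, a Hopf theorem for quasilinear second-order Dirichlet problems.

Classical center manifold theory [VI] does not cover quasilinear hyperbolic equations, because they lose derivatives. Renardy [Re] proved an abstract center manifold theorem adapted to such equations and applied it to viscoelastic convection. Shatah and Zeng [SZ] construct stable and unstable manifolds for quasilinear equations, assuming a dissipative state-dependent energy form. Forced periodic solutions of quasilinear systems are constructed in [KRT].

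For linear waves, decay is governed by the damping along rays [BLR, KT, Le]. Observability is known to be stable under time-independent Lipschitz perturbations of the metric [BDL]. For nonlinear decay, see [JL] (semilinear, under geometric control) and [M] (quasilinear, damped everywhere).

**What is new.** We show that a condition on the linearization at the equilibrium alone reduces the local quasilinear dynamics to an ODE (Theorem 1). For waves, the damping may be localized or change sign, and the shape of the smooth boundary is arbitrary. If geodesics have only finite-order contact with the boundary, the condition is necessary for the attraction property even in the linear case. For quasilinear perturbations of the system of [KR1] with smooth coefficients, we obtain Hopf bifurcation under exactly the condition (KR).

The main step is Proposition 4. It is a high-frequency contraction estimate that is uniform under $C^1$-small, time-dependent changes of the principal part, although such changes are not small in operator norm.

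## 2. Results

We study

$$Lu+a(x,\lambda,Ju)\cdot Du=f(x,\lambda,Ju),\qquad \lambda\in\mathbb R^p. \tag{1}$$

All data are real and $C^\infty$, with $a(x,0,0)=0$ and $f(x,0,Ju)=O(|Ju|^2)$. There are two cases.

**(W) Wave equations.** Let $(\Omega,g)$ be a compact connected Riemannian manifold of dimension $d\ge1$, with smooth, possibly empty, boundary. The unknown is scalar, $u|_{\partial\Omega}=0$, and

$$Lu=u_{tt}-\Delta_gu+b_0(x)u_t+b(x)\cdot\nabla u+c(x)u,$$
$$Ju=(u,u_t,\nabla u),\qquad Du=(\nabla u_t,\nabla^2u).$$

Put $U=(u,u_t)$ and $\mathcal H=H_0^1\times L^2$. For a time interval $I$ let

$$X^k(I)=\{u\in H^{k+1}(I\times\Omega):u|_{\partial\Omega}=0\},\qquad Y^k(I)=H^k(I\times\Omega).$$

A *ray* is a generalized bicharacteristic of $\partial_t^2-\Delta_g$ [H, Def. 24.3.7], parametrized by $t$. Its projection $x(t)$ is a unit-speed geodesic that reflects at, grazes, or glides along the boundary. Our hypothesis is:

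> **(D)** There are $T,\kappa>0$ such that $\int_0^T\big(b_0(x(t))-\langle b(x(t)),\dot x(t)\rangle\big)dt\ge\kappa$ for every ray.

**(S) Systems.** Let $\Omega=[0,1]$, $d=1$ and $u\in\mathbb R^n$. Let $\Lambda=\operatorname{diag}(c_j(x))$, with speeds that are nonzero and distinct at each $x$. The $j$th component of $u_{\rm in}$ is the trace of $u_j$ at $x=0$ if $c_j>0$, and at $x=1$ otherwise. The opposite traces form $u_{\rm out}$. Equation (1) has an interior and a boundary component:

$$Lu=\big(u_t+\Lambda u_x+B(x)u,\ u_{\rm in}-Ku_{\rm out}\big),$$
$$a\cdot Du=\big(a(x,\lambda,u)u_x,\ 0\big),\qquad f=\big(f_1(x,\lambda,u),\ f_2(\lambda,u_{\rm out})\big).$$

Here $a$, $B=(b_{ij})$ and $K$ are matrices. Put $U=u$, $\mathcal H=L^2$ and $Y^k(I)=H^k(I\times\Omega)\times H^k(I)$. The norm of $X^k(I)$ combines the $H^k(I\times\Omega)$ norm of $u$ and the $H^k(I)$ norms of both traces. With $E=\operatorname{diag}\exp(-\int_0^1b_{jj}/|c_j|\,dx)$, the hypothesis is:

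> **(D)** $\|\Theta KE\Theta^{-1}\|<1$ in the Euclidean operator norm, for some positive diagonal matrix $\Theta$.

For $B=0$ this is the stability condition of [CBA]. The off-diagonal part of $B$ is unrestricted.

In both cases let $S(t)$ be the semigroup of $Lu=0$ on $\mathcal H$. Under (D) there is a spectral splitting $\mathcal H=\mathcal H_s\oplus\mathcal H_c\oplus\mathcal H_u$ with finite-dimensional center and unstable parts (Section 4). Let $\pi$ be the projection onto $\mathcal H_c$, and let $I_t=(t-1,t+1)$.

**Theorem 1.** *Assume (D). Fix integers $r\ge1$ and $k>(d+3)/2$, and put $s=k+r+2$. There are $\gamma,C>0$ with the following property. For each sufficiently small $\delta>0$ there are functions $u_{\xi,\lambda}$ on $\mathbb R\times\Omega$, for $\xi\in\mathcal H_c$ and $|\lambda|<\delta^2$, and a $C^r$ vector field $G(\xi,\lambda)$ on $\mathcal H_c$, such that:*

*(i) The map $(\xi,\lambda)\mapsto u_{\xi,\lambda}$ is $C^r$ into $X^k(I_0)$ and Lipschitz into $X^{s-2}(I_0)$. Moreover,*

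$$\pi U_{\xi,\lambda}(0)=\xi,\qquad \|u_{\xi,\lambda}\|_{X^s(I_0)}\le C(|\xi|+|\lambda|),\qquad u_{\xi,\lambda}(t+\cdot)=u_{\xi(t),\lambda},$$

*where $\xi(t)$ solves $\dot\xi=G(\xi,\lambda)$ with initial value $\xi$. The function $u_{\xi,\lambda}$ solves (1) while $|\xi(t)|\le\delta$.*

*(ii) Every solution of (1) on $\mathbb R\times\Omega$ with $\sup_t\|u\|_{X^s(I_t)}\le\delta^2$ equals $u_{\pi U(0),\lambda}$.*

*(iii) If $u=0$ solves (1) at $\lambda$, then the eigenvalues of $\partial_\xi G(0,\lambda)$ are, with multiplicity, the eigenvalues $\mu$ of the linearization of (1) with $|\operatorname{Re}\mu|<\gamma$. The range of $\partial_\xi u_{0,\lambda}$ consists of the corresponding linear solutions.*

*(iv) Suppose $\mathcal H_u=0$. Every solution $u$ of (1) on $I_0$ with $\|u\|_{X^s(I_0)}\le\delta^2$ has an extension to $(-1,\infty)$, locally in $X^s$, that solves (1) as long as $|\pi U(t)|\le\delta$. For some $\xi$ and all $t\ge0$,*

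$$\|u-u_{\xi,\lambda}\|_{X^{s-2}(I_t)}\le Ce^{-\gamma t}\min_{\xi'}\|u-u_{\xi',\lambda}\|_{X^{s-2}(I_0)}.$$

Standard local existence theory produces solutions as in (iv) from small, sufficiently regular, compatible Cauchy data (see [DH, LY]). Theorem 1 transfers finite-dimensional local bifurcation theory to (1). We record two consequences.

**Corollary 2 (Hopf bifurcation).** *Let $p=1$ and $r\ge5$, and let $u=0$ solve (1) for all $\lambda$. Assume (D) for (1) or for its time reversal. Suppose that the linearization has an algebraically simple eigenvalue $\mu(\lambda)$ with $\mu(0)=i\omega_0$, $\omega_0>0$, and $\operatorname{Re}\mu'(0)\ne0$. Suppose also that at $\lambda=0$ the only eigenvalues in $i\omega_0\mathbb Z$ are $\pm i\omega_0$. Let $\varphi$ be an eigenfunction for $i\omega_0$.*

*Then there is a $C^{r-1}$ branch of $2\pi/\omega(\epsilon)$-periodic solutions*

$$u^\epsilon=\epsilon\operatorname{Re}(e^{i\omega(\epsilon)t}\varphi)+O(\epsilon^2),\qquad \lambda(\epsilon)=O(\epsilon^2),\qquad\omega(0)=\omega_0.$$

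*Up to time shifts, it contains all nonzero periodic solutions that are small in $X^s$, have small $\lambda$, and have period near $2\pi/\omega_0$.*

*Suppose in addition that (D) holds for (1) itself and that all other eigenvalues have negative real part. Then, for small $\epsilon\ne0$, the solution $u^\epsilon$ is orbitally exponentially stable with asymptotic phase if $\lambda''(0)\operatorname{Re}\mu'(0)>0$. It is unstable if this product is negative. Stability refers to the $X^{s-2}$ distance, among solutions as in (iv).*

**Corollary 3 (Linearized stability).** *Let $\lambda=0$. If (D) holds and all eigenvalues have negative real part, then solutions that are small in $X^s(I_0)$ are global and decay exponentially. This applies to every quasilinear perturbation (1) of $u_{tt}-\Delta_gu+b_0u_t=0$ when $\partial\Omega\ne\emptyset$, $b_0\ge0$, and every ray of some fixed length meets $\{b_0>0\}$.*

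**Remarks.**

1. For the system of [KR1], condition (D) reads $|r_0r_1|<\exp\int_0^1(a+d)$, and time reversal gives the opposite inequality. So the dissipativity hypothesis of Corollary 2 is exactly (KR). For (W) on an interval it is $\int b_0\,d\mathrm{vol}_g\ne0$, the same integral condition as in [KR3].
2. For a linear equation, (iv) says that $S(t)$ decays uniformly exponentially modulo a finite-dimensional space. If geodesics have no infinite-order contact with $\partial\Omega$, this is known to force (D) in case (W), by Gaussian beams [Ra]; see also [KT, Le]. We do not claim necessity for general $n\times n$ systems.
3. The neighborhood in Theorem 1 may shrink as $r$ grows. We do not treat the delay terms or Neumann condition of [KR3], or discontinuous coefficients.

## 3. A robust high-frequency estimate

For a coefficient $a=a(t,x)$ put $L_a=L+a\cdot D$. In case (W), unknowns always satisfy the Dirichlet condition.

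We use two standard facts, valid when $\|a\|_{C^1}$ is small (see [H, §24.1] and [LY]). First, for smooth $u$ and $I=(t_1,t_2)$,

$$\sup_I\|U(t)\|+\|u\|_{X^0(I)}\le C_{|I|}\big(\|U(t_1)\|+\|L_au\|_{Y^0(I)}\big). \tag{2}$$

In case (W) the right side also bounds the normal derivative of $u$ in $L^2(I\times\partial\Omega)$. Second, if $a$ and $F$ are smooth and $F$ vanishes for $t<t_1$, then $L_au=F$ has a unique smooth solution vanishing for $t<t_1$.

**Proposition 4.** *Assume (D). There are $T,C,\varepsilon_0>0$, $\theta<1$ and an equivalent Hilbert norm on $\mathcal H$ such that*

$$\|U(T)\|\le\theta\|U(0)\|+C\|L_au\|_{Y^0(0,T)}+C\|u\|_{H^{-1}((0,T)\times\Omega)} \tag{3}$$

*for all smooth $u$ and all $a$ with $\|a\|_{C^1}\le\varepsilon_0$.*

We will find $T,\kappa>0$ and a norm for which the following holds.

> $(*)$ Suppose that $a_n\to0$ in $C^1$, $L_{a_n}u_n\to0$ in $Y^0$, $u_n\to0$ in $H^{-1}$, and $U_n(0)$ is bounded. Then, along a subsequence, $\|U_n(T)\|^2\le e^{-\kappa}\|U_n(0)\|^2+o(1)$.

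This proves (3) for any $\theta\in(e^{-\kappa/2},1)$. Indeed, failure of (3) with $C=n$ and $\varepsilon_0=1/n$ gives such a sequence with $\|U_n(T)\|=1$ and $\|U_n(0)\|\le1/\theta$, contradicting $(*)$.

### 3.1. Proof of $(*)$ for systems

Take $T=1$. Define positive weights $w_j$ by

$$c_jw_j'=(2b_{jj}-\kappa)w_j,\qquad w_j=\Theta_j^2\text{ at the inflow end},$$

and put $\|u\|^2=\sum_j\int w_ju_j^2/|c_j|\,dx$. At the outflow end, $w_j\to\Theta_j^2E_j^{-2}$ as $\kappa\to0$. By (D) we can fix $\kappa>0$ so that

$$|\Theta Ky|^2\le\sum_jw_{j,\rm out}\,y_j^2\qquad(y\in\mathbb R^n).$$

Diagonalize $\Lambda+a_n$ by matrices tending to the identity in $C^1$. The new unknowns $v=v_n$ satisfy

$$v_t+\Lambda_nv_x+Bv=o(1),\qquad v_{\rm in}-Kv_{\rm out}=o(1)$$

in $L^2$, with diagonal $\Lambda_n\to\Lambda$ in $C^1$. By (2), their traces on all four sides of the square are bounded in $L^2$. Integration by parts gives

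$$e^\kappa\|v(1)\|^2-\|v(0)\|^2\le-2\sum_{i\ne j}\iint e^{\kappa t}\frac{w_i}{|c_i|}b_{ij}v_iv_j\,dx\,dt+o(1).$$

Extend $v$ by zero outside the square, and extend the $c_j$ smoothly. Then $\partial_tv_j+\partial_x(c_jv_j)$ is a sum of an $L^2$-bounded term, $L^2$-bounded layers on the sides, and a term tending to zero in $H^{-1}$. So it is precompact in $H^{-1}_{\rm loc}(\mathbb R^2)$.

Since $v\rightharpoonup0$, the div–curl lemma gives $(c_i-c_j)v_iv_j\to0$ in $\mathcal D'(\mathbb R^2)$. The speeds are distinct, so the right side above tends to zero. ∎

### 3.2. A transport lemma

Since the damping may change sign, we need to follow the mass of a defect measure, and not only its support.

We use the superposition principle [AGS, Lemma 8.1.2 and Theorem 8.2.1]. It says that a finite nonnegative solution of a continuity equation in Euclidean space, with bounded Borel velocity, is for a.e. time the marginal of a measure on integral curves.

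**Lemma 5.** *Let $W$ and $\beta$ be a bounded Borel vector field and function on $\mathbb R^N$. Let $m_t$ be nonnegative measures, concentrated on a bounded Borel set $Z$, with*

$$\partial_tm+\operatorname{div}(Wm)=-\beta m\quad\text{on }(0,T)\times\mathbb R^N.$$

*Suppose that their mass agrees a.e. with a function $\mathcal E\in C[0,T]$. Suppose also that $\int_0^T\beta(\Gamma)\,dt\ge\kappa>0$ for every Lipschitz curve with $\Gamma\in Z$ and $\dot\Gamma=W(\Gamma)$ a.e. Then $\mathcal E(T)\le e^{-\kappa}\mathcal E(0)$.*

*Proof.* Fix $A>\sup|\beta|$, add a real variable $\sigma$, and set

$$\hat m_t=m_t\otimes e^{-\sigma}1_{\{\sigma>At\}}d\sigma+\Big(\int_0^t(A+\beta)e^{-At'}m_{t'}\,dt'\Big)\otimes\delta_{At}.$$

This solves the continuity equation with velocity $(W,-\beta)$ on $\{\sigma>At\}$ and $(0,A)$ elsewhere. Indeed, the first summand produces the source $-(A+\beta)e^{-At}m_t\otimes\delta_{At}$, and the second cancels it.

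Let $\Pi$ be a representing measure on integral curves $(\Gamma,\sigma)$. By Fubini's theorem, almost every curve has $\Gamma\in Z$ at a.e. time. Along each curve, $\sigma(t)-At$ is nonincreasing. So if $\sigma(T)>AT$, then $\dot\Gamma=W(\Gamma)$ a.e., and

$$\sigma(0)=\sigma(T)+\int_0^T\beta(\Gamma)\,dt>AT+\kappa.$$

On $(At,\infty)$ the law of $\sigma(t)$ is $\mathcal E(t)e^{-\sigma}d\sigma$. By continuity this also holds at $t=0$ and $t=T$. Hence

$$e^{-AT}\mathcal E(T)=\Pi\{\sigma(T)>AT\}\le\Pi\{\sigma(0)>AT+\kappa\}=e^{-AT-\kappa}\mathcal E(0).\qquad∎$$

### 3.3. Proof of $(*)$ for waves

Take $T,\kappa$ from (D), and let $\|U\|^2=\int(u_t^2+|\nabla u|^2+u^2)$.

**Step 1: the defect measure.** The energy associated with $L_{a_n}$ differs from $\|U_n(t)\|^2$ by $o(1)$, uniformly in $t$. Its time derivative is bounded in $L^2(0,T)$. So, along a subsequence, $\|U_n(t)\|^2$ converges uniformly to a continuous function $\mathcal E(t)$.

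Embed $\Omega$ in a closed manifold and extend $u_n$ by zero. Then $u_n\rightharpoonup0$ in $H^1$. We also have

$$(\partial_t^2-\Delta_g)u_n\to0\quad\text{in }H^{-1}_{\rm loc}.$$

To see this, note that $1_\Omega\, a_n\cdot Du_n\to0$ in $H^{-1}$, by one integration by parts and the bound on the normal derivative. The remaining terms are $L^2$-bounded functions and an $L^2$-bounded boundary layer. They are therefore precompact in $H^{-1}_{\rm loc}$, and their sum tends weakly to zero.

By [G], a subsequence has a microlocal defect measure $\nu\ge0$ on the space-time cosphere bundle. This means that $\langle Qu_n,u_n\rangle\to\int\sigma_2(Q)\,d\nu$ for compactly supported classical pseudodifferential operators $Q$ of order two. If $(\tau,\vartheta)$ are dual to $(t,x)$, the convergence just proved shows that $\nu$ is supported in $\{\tau^2=|\vartheta|^2\}$.

Put $v=-\vartheta/\tau$. Let $\Sigma$ be the unit cosphere bundle of $\Omega$, including the fibers over the boundary. Let $\mu$ be the image of $2\tau^2\nu$ on $(0,T)\times\Sigma$. Its time marginal is $\mathcal E(t)dt$, so $\mu=dt\,\mu_t$ with $\mu_t(\Sigma)=\mathcal E(t)$.

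**Step 2: transport relations.** Let $H$ be the geodesic vector field, and put

$$\beta(x,v)=b_0(x)-v(b(x)),\qquad\mathcal T=\partial_t+H-\beta.$$

In boundary normal coordinates write $x=(y,z)$ with $z\ge0$, and $v=(\eta,\zeta)$. Let $\rho=1-g^{ij}(y,z)\eta_i\eta_j$. On $\Sigma$ we have

$$\zeta^2=\rho,\qquad Hz=\zeta,\qquad H\zeta=\tfrac12\rho_z,\qquad H\rho=\rho_z\zeta,$$

and $Hy,H\eta$ depend only on $(y,z,\eta)$.

Let $q(t,y,z,\eta)$ be real, smooth and compactly supported in the chart. It need not vanish at $z=0$. We claim that

$$\int\mathcal Tq\,d\mu=0,\qquad\int\mathcal T(z\zeta q)\,d\mu=0,\qquad\int\mathcal T(\zeta q^2)\,d\mu\le0. \tag{4}$$

We also claim the first identity for any test function $q(t,x,v)$ supported in the interior.

Replace $u_n$ by $(\det g)^{1/4}u_n$, so that we may use Lebesgue measure. Divide the equation by the coefficient of $-\partial_z^2$. It becomes

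$$(P+Q_n+b_0\partial_t+b\cdot\nabla)u_n=o(1)\ \text{ in }L^2,\qquad P=\partial_t^2-\partial_z^2-\partial_{y_i}g^{ij}\partial_{y_j}.$$

Here $Q_n$ is of second order, has no $\partial_z^2$ term, and has coefficients tending to zero in $C^1$.

Let $M$ be a compactly supported pseudodifferential operator of order zero in $(t,y)$, depending smoothly on $z$, with principal symbol $q(t,y,z,-\vartheta_y/\tau)$. This symbol is real and even, so we may take $M$ real. Then $w_n=Mu_n$ is bounded in $H^1$ and vanishes at $z=0$.

The perturbation $Q_n$ disappears in the limit, for two reasons.

* Every term of $Q_n$ contains a derivative $\partial'$ in $(t,y)$. The Calderón commutator estimate $\|[M,h]\partial'\|_{L^2\to L^2}\le C\|h\|_{C^1}$ (see [T, §§3.6, 4.1]) therefore gives $[Q_n,M]u_n\to0$ in $L^2$.
* For $V=\partial_t$ or $V=\partial_z$, integration by parts gives $\langle Q_nw_n,Vw_n\rangle\to0$. There is no boundary term, since $Q_n$ has no $\partial_z^2$ term and $\partial'w_n=0$ at $z=0$.

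Consequently,

$$\langle Pw_n,Vw_n\rangle=\big\langle\big([P,M]-M(b_0\partial_t+b\cdot\nabla)\big)u_n,\,VMu_n\big\rangle+o(1). \tag{5}$$

The first operator on the right has principal symbol $i\tau\big(2(\partial_t+H)q-\beta q\big)$. The symbol of $VM$ is $i\tau q$ for $V=\partial_t$, and $-i\tau\zeta q$ for $V=\partial_z$.

We may pass to the limit using $\nu$, although $M$ is only tangential. Indeed, insert a frequency cutoff that equals one near the characteristic set and vanishes near $\{\tau=0,\vartheta_y=0\}$. This changes the localized $u_n$ by $o(1)$ in $H^1$. Its product with a tangential operator is an ordinary pseudodifferential operator [H, Theorem 18.1.35].

For $V=\partial_t$, the left side of (5) is zero and the right side tends to $\frac12\int\mathcal T(q^2)\,d\mu$. Polarization gives the first identity in (4). The same proof works in interior charts, with $M$ acting in all variables.

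For $V=\partial_z$, the right side tends to $-\frac12\int\zeta\,\mathcal T(q^2)\,d\mu$. The left side equals

$$\tfrac12\int_{z=0}|M\partial_zu_n|^2-\tfrac12\int(\partial_zg^{ij})\,\partial_{y_i}w_n\,\partial_{y_j}w_n.$$

The second summand, including its sign, tends to $\frac12\int(H\zeta)q^2\,d\mu$. Thus

$$\int\mathcal T(\zeta q^2)\,d\mu=-\lim_n\int_{z=0}|M\partial_zu_n|^2\le0.$$

With a fixed quantization, the right side depends only on $q|_{z=0}$. Apply the formula to $\phi+zq$ and $\phi-zq$, where $\phi=1$ on $\operatorname{supp}q$, and subtract. This gives the second identity in (4).

**Step 3: mass at the boundary.** We follow the test-function method of [GL]. Let $\chi\in C_c^\infty(\mathbb R)$ equal one near zero.

In the second relation of (4), take $q=\phi\chi(z/\epsilon)$ and let $\epsilon\to0$. Dominated convergence gives $\int_{z=0}\zeta^2\phi\,d\mu=0$.

In the third relation, take $q=\phi\chi(\rho/\epsilon)$ with $\phi$ supported in $\{\rho_z>0\}$. The integrand is

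$$\rho_z\phi^2\Big(\tfrac12\chi^2(\rho/\epsilon)+(\rho/\epsilon)(\chi^2)'(\rho/\epsilon)\Big)+O(\sqrt\epsilon).$$

In the limit, $\int_{\rho=0}\rho_z\phi^2\,d\mu\le0$. Hence $\mu$ is concentrated on $(0,T)\times\Sigma_0$, where

$$\Sigma_0=\{x\notin\partial\Omega\}\cup\{z=0,\ \zeta=0,\ \rho_z\le0\}.$$

**Step 4: a Euclidean transport equation.** Choose a Euclidean embedding $e$ of $\Omega$. Choose vector fields $V_1,\dots,V_l$ generating the module of smooth fields tangent to $\partial\Omega$. Define

$$\iota(x,v)=\big(e(x),v(V_1),\dots,v(V_l)\big)\in\mathbb R^N.$$

Locally, $(x,v)$ is a smooth function of $\iota$ in the interior, and $(y,z,\eta)$ is a smooth function of $\iota$ near the boundary. So $\iota$ is injective on the $\sigma$-compact set $\Sigma_0$ and has a Borel inverse there. Transfer $W=H\iota$ and $\beta$ to $Z=\iota(\Sigma_0)$, and extend them by zero.

In a boundary chart, $v(V_i)$ is linear in $\eta$ and $z\zeta$. Since $\zeta^2=\rho$, every polynomial in $\iota$ has the form $q_0(y,z,\eta)+z\zeta q_1(y,z,\eta)$ on $\Sigma$. Now use (4), a partition of unity, and the $C^1$ density of polynomials. They show that $m_t=\iota_*\mu_t$ solves the equation of Lemma 5.

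**Step 5: the integral curves are rays.** Let $\Gamma$ be a curve as in Lemma 5. In the interior it represents a geodesic. Near the boundary, $(y,z,\eta)$ is Lipschitz along $\Gamma$, and $(y,\eta)$ is $C^1$ with derivative $(Hy,H\eta)$. Almost everywhere,

$$\dot z^2=\rho,\qquad\dot\rho=\rho_z\dot z.$$

The times at which $z=0$ and either $\rho>0$ or $\rho_z>0$ form a null set. Suppose that $z(t_0)=0$. There are three cases.

*Case $\rho(t_0)>0$.* Near $t_0$, the zeros of $z$ form a null set, and $z$ is strictly monotone on each component of $\{z>0\}$. No such component can have two nearby zeros as its endpoints. Hence $t_0$ is an isolated zero, and $\zeta$ jumps from $-\sqrt\rho$ to $\sqrt\rho$. This is a reflection.

*Case $\rho(t_0)=0<\rho_z(t_0)$.* The same argument applies with convexity in place of monotonicity, since $\ddot z=\rho_z/2>0$ on each component. So $t_0$ is an isolated zero, and the curve is a geodesic tangent to the boundary.

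*Case $\rho(t_0)=0\ge\rho_z(t_0)$.* Let $\rho^*$ be the maximum of $\rho$ for $|t-t_0|\le h$. On that interval, $0\le z\le h\sqrt{\rho^*}$ and $\rho_z\le Ch$. Therefore

$$\rho(t)=\rho_z(t)z(t)-\int_{t_0}^tz\,d\rho_z\le Ch^2\sqrt{\rho^*}.$$

It follows that $|\zeta|\le Ch^2$ and $z\le Ch^3$. So $\dot z(t_0)=\dot\zeta(t_0)=0$, and the derivative of the curve at $t_0$ is the gliding vector field.

These are the defining properties of a generalized bicharacteristic. By (D), $\int_0^T\beta(\Gamma)\,dt\ge\kappa$. Lemma 5 gives $\mathcal E(T)\le e^{-\kappa}\mathcal E(0)$. This proves $(*)$ and Proposition 4. ∎

## 4. The linear problem on the whole time axis

Apply (3) with $a=0$ to solutions of $Lu=0$. The map $U(0)\mapsto u\in H^{-1}$ is compact, so the essential norm of $S(T)$ is at most $\theta$. By [EN, Theorem V.3.7], there is a spectral splitting $\mathcal H_s\oplus\mathcal H_c\oplus\mathcal H_u$. The last two spaces are finite-dimensional and consist of smooth functions. Fix $\gamma_0>0$ with $\theta e^{\gamma_0T}<1$ and

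$$\|S(t)|_{\mathcal H_s}\|+\|S(-t)|_{\mathcal H_u}\|\le Ce^{-2\gamma_0t}\qquad(t\ge0).$$

Define

$$\|u\|_{j,\gamma,t_0}=\int_{\mathbb R}e^{-\gamma|t-t_0|}\|u\|_{X^j(I_t)}\,dt,$$

and let $X^j_\gamma$ be the corresponding space, which does not depend on $t_0$. Note that

$$\|u\|_{X^j(I_t)}\le Ce^{\gamma|t-t_0|}\|u\|_{j,\gamma,t_0}. \tag{6}$$

For right-hand sides we use the same notation, with $Y$ in place of $X$. We also write

$$\|F\|_{j,\infty}=\sup_t\|F\|_{Y^j(I_t)},\qquad\|a\|_{j,\infty}=\sup_t\|a\|_{H^j(I_t\times\Omega)}.$$

**Proposition 6.** *Let $l>(d+3)/2$ be an integer and let $0<\gamma\le\gamma_0$. There are $\varepsilon,C>0$ such that the following holds whenever $\|a\|_{l,\infty}\le\varepsilon$ and $2\le j\le l$. For all $t_0\in\mathbb R$, $\xi\in\mathcal H_c$ and $F\in Y^j_\gamma$, the problem*

$$L_au=F,\qquad\pi U(t_0)=\xi$$

*has a unique solution in $X^2_\gamma$. It satisfies*

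$$\|u\|_{j,\gamma,t_0}\le C\big(\|F\|_{j,\gamma,t_0}+|\xi|\big). \tag{7}$$

*If $\mathcal H_u=0$, $\xi=0$, and $F$ vanishes for $t<t_1$ with $t_1>t_0$, then $u$ vanishes for $t<t_1$.*

*Proof.* We first prove (7) for $1\le j\le l$ and smooth, compactly supported $u$. We drop $\gamma,t_0$ from the notation. As in [KL], we combine a uniform estimate modulo a weaker norm with a perturbation estimate that loses a derivative.

Apply (3) to $\partial_t^ju$ on $(t,t+T)$ and integrate against the weight. The term containing $\theta$ can be absorbed, because $\theta e^{\gamma T}<1$. On each time interval, $\|\partial_t^ju\|_{H^{-1}}\le C\|u\|_{X^{j-1}}$. Sobolev multiplication gives

$$\|[\partial_t^j,a]\cdot Du\|_{Y^0}+\|a\cdot Du\|_{Y^{j-1}}\le C\varepsilon\|u\|_{X^j}.$$

Using (2), we obtain

$$\|\partial_t^ju\|_0\le C\big(\|L_au\|_j+\varepsilon\|u\|_j+\|u\|_{j-1}\big).$$

The equation recovers space derivatives successively from time derivatives. This uses Dirichlet elliptic regularity in case (W) and invertibility of $\Lambda$ in case (S). The result is

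$$\|u\|_{X^j(I)}\le C\big(\|\partial_t^ju\|_{X^0(I)}+\|Lu\|_{Y^{j-1}(I)}+\|u\|_{X^{j-1}(I)}\big). \tag{8}$$

For small $\varepsilon$, absorption and induction on $j$ give

$$\|u\|_j\le C\big(\|L_au\|_j+\|u\|_0\big). \tag{9}$$

To bound the last term we use the unperturbed equation. By (2),

$$\|U(t+1)-S(1)U(t)\|\le C\|Lu\|_{Y^0(t,t+1)}.$$

Sum this recursion on $t_0+\mathbb Z$. Start at $-\infty$ for the stable component, at $+\infty$ for the unstable component, and at $t_0$ for the center component, on which $S(t)$ grows polynomially. With (2), this gives

$$\|u\|_0\le C\big(\|Lu\|_0+|\pi U(t_0)|\big)\le C\big(\|L_au\|_0+\varepsilon\|u\|_1+|\pi U(t_0)|\big).$$

Together with (9), this proves (7). By density, (7) holds for $u\in X_\gamma^{j+1}$. The case $j=1$ gives uniqueness in $X^2_\gamma$.

For existence, first let $a,F$ be smooth and supported in $|t|<R$, with $R>|t_0|$. For $V\in\mathcal H_c\oplus\mathcal H_u$, let $u$ be the smooth solution with $U(t)=S(t)V$ for $t\le-R$. Consider the affine map

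$$V\mapsto\big(\pi U(t_0),\ \pi_uU(R)\big)\in\mathcal H_c\oplus\mathcal H_u,$$

where $\pi_u$ is the unstable projection. If $\pi_uU(R)=0$, then $u$ and its time derivatives grow at most polynomially. By (8), $u$ then belongs to every $X^j_\gamma$. Uniqueness shows that the linear part of the map is injective, so the map is bijective. The preimage of $(\xi,0)$ gives a solution satisfying (7).

In general, cut off and mollify. This gives smooth compactly supported $F_n\to F$ in $Y^j_\gamma$ and $a_n\to a$ in $H^l_{\rm loc}$, with $\|a_n\|_{l,\infty}\le C\varepsilon$. After decreasing $\varepsilon$, the corresponding solutions satisfy (7) uniformly. A local weak limit is the required solution.

For the last assertion, choose $F_n$ vanishing for $t<t_1$. Then $V=0$ at each stage. ∎

## 5. Proof of Theorem 1

Put $\gamma=\gamma_0/(r+1)$. Choose $\varepsilon$ so that Proposition 6 applies with $l=s-1$ and $l=s$, and with each of the weights $\gamma,2\gamma,\dots,(r+1)\gamma$. Constants denoted by $C$ are independent of $\delta$. Throughout, $|\lambda|<\delta^2$.

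### Step 1: truncation

Take $\chi\in C_c^\infty(\mathcal H_c)$ equal to one for $|\xi|\le1$ and supported in $|\xi|<2$. Put

$$\tilde a(u)=\chi(\pi U/\delta)\,a(x,\lambda,Ju),\qquad\tilde f(u)=\chi(\pi U/\delta)\,f(x,\lambda,Ju),$$
$$\mathcal F(u,\lambda)=Lu+\tilde a(u)\cdot Du-\tilde f(u).$$

The equation $\mathcal F=0$ is autonomous and local in time. It agrees with (1) while $|\pi U|\le\delta$.

For $j\ge k$, the spaces $H^j$ on $I_t$ and on $I_t\times\Omega$ are algebras. Hence $\tilde a:X^j\to H^j$, $\tilde f:X^j\to Y^j$ and $\mathcal F:X^{j+1}\to Y^j$ are smooth on each $I_t$, jointly with $\lambda$. Their derivatives are bounded on bounded sets. Where $\|u\|_{X^j(I_t)}\le C\delta$, rescaling $u$ by $\delta$ gives, in these norms,

$$\|\tilde a\|\le C\delta,\quad\|\tilde f\|\le C(|\lambda|+\delta\|u\|),\quad\|\partial_u\tilde a\|\le C,\quad\|\partial_u\tilde f\|\le C\delta. \tag{10}$$

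Let $j\in\{s-1,s\}$. Suppose that $u\in X^j_\gamma$ solves $L_au=F$ with $\|a\|_{j,\infty}\le\varepsilon$ and $\|F\|_{j,\infty}\le\delta$. Then for every $t$,

$$\text{either }\ |\pi U|>2\delta\text{ on }\overline{I_t},\quad\text{or }\ \|u\|_{X^j(I_t)}\le C\delta. \tag{11}$$

Indeed, if $|\pi U(t_0)|\le2\delta$ for some $t_0\in\overline{I_t}$, apply (7) and (6) at $t_0$. In the first alternative, $\tilde a$ and $\tilde f$ vanish on $I_t$ for all functions near $u$. Combining the two alternatives gives

$$\|\tilde a(u)\|_{j,\infty}\le C\delta,\qquad\|\tilde f(u)\|_{j,\infty}+\|\tilde a(u)\cdot Du\|_{j-1,\infty}\le C\delta^2. \tag{12}$$

### Step 2: existence

The set

$$\mathcal B=\{(a,F):\|a\|_{s,\infty}\le\varepsilon,\ \|F\|_{s,\infty}\le\delta\}$$

is convex and compact in $H^{s-1}_{\rm loc}$. Fix $(\xi,\lambda)$. Given $(a,F)\in\mathcal B$, solve $L_au=F$ with $\pi U(0)=\xi$, and map $(a,F)$ to $(\tilde a(u),\tilde f(u))$.

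By (12), this maps $\mathcal B$ into itself for small $\delta$. It is continuous, by (7), local compactness and uniqueness for the linear problem. The Schauder–Tychonoff theorem gives a solution $u_{\xi,\lambda}\in X^s_\gamma$ of $\mathcal F=0$. By (7), (10) and absorption,

$$\|u_{\xi,\lambda}\|_{s,\gamma,0}\le C(|\xi|+|\lambda|).$$

By (12), $\|Lu_{\xi,\lambda}\|_{s-1,\infty}\le C\delta^2$. So $u_{\xi,\lambda}$ belongs to the convex, translation-invariant set

$$\mathcal K=\{u\in X^{s-1}_\gamma:\|Lu\|_{s-1,\infty}\le\delta\}.$$

### Step 3: uniqueness

Every $v\in\mathcal K$ satisfies (11) and (12) with $j=s-1$, as one sees by taking $a=0$. We have

$$\partial_u\mathcal F(v,\lambda)w=L_{\tilde a(v)}w+(\partial_u\tilde a(v)w)\cdot Dv-\partial_u\tilde f(v)w.$$

For $k\le j\le s-2$, the last two terms have $Y^j(I_t)$ norm at most $C\delta\|w\|_{X^j(I_t)}$.

Let $\mathcal L$ be any average of the operators $\partial_u\mathcal F(v,\lambda)$ with $v\in\mathcal K$. Let $\gamma'$ be one of our weights. Proposition 6 and absorption give

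$$\|w\|_{j,\gamma',t_0}\le C\big(\|\mathcal Lw\|_{j,\gamma',t_0}+|\pi W(t_0)|\big)\qquad(w\in X^j_{\gamma'},\ k\le j\le s-2). \tag{13}$$

Here, as for $u$, a capital letter denotes the associated state in $\mathcal H$. Averaging along a segment gives, for $u,v\in\mathcal K$,

$$\|u-v\|_{s-2,\gamma,t_0}\le C\big(\|\mathcal F(u,\lambda)-\mathcal F(v,\lambda)\|_{s-2,\gamma,t_0}+|\pi(U-V)(t_0)|\big). \tag{14}$$

Thus $u_{\xi,\lambda}$ is the only solution in $\mathcal K$ with $\pi U(0)=\xi$. Translation invariance gives $u_{\xi,\lambda}(t+\cdot)=u_{\xi(t),\lambda}$, where $\xi(t)=\pi U_{\xi,\lambda}(t)$. Hence $\dot\xi=G(\xi,\lambda)$, with

$$G(\xi,\lambda)=\frac d{dt}\Big|_{t=0}\pi U_{\xi,\lambda}(t).$$

A solution as in (ii) has $|\pi U|\le C\delta^2\le\delta$ and lies in $\mathcal K$. This proves (ii).

### Step 4: smoothness

Let $\Delta_h$ denote a finite difference in $(\xi,\lambda)$. We claim that, for $1\le j\le r+1$,

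$$\|\Delta_{h_1}\cdots\Delta_{h_j}u_{\xi,\lambda}\|_{s-1-j,\,j\gamma,\,0}\le C_\delta|h_1|\cdots|h_j|. \tag{15}$$

Let $\Psi(\sigma)$, for $\sigma\in[0,1]^j$, be the multi-affine interpolation of the pairs $(u_{\xi,\lambda},\lambda)$ at the $2^j$ points involved. Its first component stays in $\mathcal K$ by convexity. Since $\mathcal F$ vanishes at the vertices,

$$0=\int_{[0,1]^j}\partial_{\sigma_1}\cdots\partial_{\sigma_j}\mathcal F(\Psi(\sigma))\,d\sigma=\mathcal L\,\Delta_{h_1}\cdots\Delta_{h_j}u_{\xi,\lambda}+\mathcal R,$$

where $\mathcal L=\int\partial_u\mathcal F(\Psi)\,d\sigma$.

For $j=1$, the remainder $\mathcal R$ comes from $\partial_\lambda\mathcal F$, and $\|\mathcal R\|_{s-2,\infty}\le C|h_1|$. For $j\ge2$, it is a sum of integrals of

$$\mathcal F^{(n)}(\Psi)(\partial_{A_1}\Psi,\dots,\partial_{A_n}\Psi),$$

over partitions of $\{1,\dots,j\}$ into $n\ge2$ blocks $A_i$. By (11), these derivatives of $\mathcal F$ are bounded from $X^{s-j}(I_t)\times\mathbb R^p$ to $Y^{s-1-j}(I_t)$, uniformly in $t$.

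Each $\partial_A\Psi$ is a convex combination of differences of order $|A|<j$. By induction it is controlled in $X^{s-j}$ with weight $|A|\gamma$. Apply (6) to all factors but one. The weights add up to $j\gamma$, so

$$\|\mathcal R\|_{s-1-j,\,j\gamma,\,0}\le C_\delta|h_1|\cdots|h_j|.$$

The center component of the difference at time zero is $O(|h_1|)$ for $j=1$, and vanishes for $j\ge2$. Now (13) proves (15).

Since $s-r-2=k$, the map $(\xi,\lambda)\mapsto u_{\xi,\lambda}\in X^k(I_0)$ has bounded difference quotients of orders $1,\dots,r+1$. Its mollifications converge locally uniformly and have bounded derivatives of those orders. By interpolation they converge locally in $C^r$. The field $G$ is a bounded linear function of this map, so it is $C^r$ too. This proves (i).

Suppose that $u=0$ solves (1) at $\lambda$. Then $u_{0,\lambda}=0$. The functions $w=(\partial_\xi u_{0,\lambda})\xi$ belong to $X^k_\gamma$, solve the linearized equation, and satisfy $\pi W(0)=\xi$. By (13), they are all of its solutions in $X^k_\gamma$.

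Differentiating the flow identity shows that time translation acts on this space as $\exp(t\,\partial_\xi G(0,\lambda))$. The space is finite-dimensional, so it consists of exponential polynomials. Such a function lies in $X^k_\gamma$ exactly when its exponents satisfy $|\operatorname{Re}\mu|<\gamma$. This proves (iii).

### Step 5: forward continuation

Let $\mathcal H_u=0$, and let $u$ be as in (iv). Choose smooth functions $\psi_1,\psi_2,\psi_3$ of $t$ that rise from $0$ to $1$ inside $(-1,-\frac12)$, $(-\frac12,0)$ and $(0,1)$, respectively. For $t<1$ put

$$a^0=\psi_1\tilde a(u),\qquad F^0=L_{a^0}(\psi_2u)=\psi_2\tilde f(u)+[L_{a^0},\psi_2]u.$$

The commutator maps $X^s$ to $Y^s$, so both $a^0$ and $F^0$ are $O(\delta^2)$ at regularity $s$. The pairs in $\mathcal B$ that equal $(a^0,F^0)$ for $t<1$ therefore form a nonempty compact convex set.

For such a pair, solve $L_aw=F$ with $\pi W(-1)=0$. The last assertion of Proposition 6, followed by (2), gives $w=\psi_2u$ for $t<1$. Define a new pair to be $(a^0,F^0)$ for $t<1$ and $(\tilde a(w),\tilde f(w))$ for $t>0$. The two definitions agree on $(0,1)$.

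As in Step 2, this map has a fixed point. The resulting $w\in X^s_\gamma$ equals $u$ on $(0,1)$ and solves $\mathcal F=0$ for $t>0$. It also satisfies $\|Lw\|_{s-1,\infty}\le C\delta^2$. We use $w$ to extend $u$.

### Step 6: attraction

Choose $\xi'$ so that $u'=u_{\xi',\lambda}$ minimizes $d_0=\|u-u'\|_{X^{s-2}(I_0)}$. A minimizer exists by continuity and the bound $|\xi'|\le C\|u'\|_{X^{s-2}(I_0)}$. Comparison with $\xi'=0$ gives $|\xi'|\le C\delta^2$, and hence $\|u'\|_{X^s(I_0)}\le C\delta^2$.

It follows that $\hat w=\psi_3w+(1-\psi_3)u'$ belongs to $\mathcal K$. The error $\mathcal F(\hat w,\lambda)$ is supported in $(0,1)$. There it equals

$$[L_{\tilde a(\hat w)},\psi_3](w-u')+\psi_3N(w)+(1-\psi_3)N(u'),$$

where

$$N(v)=(\tilde a(\hat w)-\tilde a(v))\cdot Dv-\tilde f(\hat w)+\tilde f(v).$$

By (10), its $Y^{s-2}$ norm is at most $Cd_0$.

For $t_0\ge2$, let $v\in\mathcal K$ solve $\mathcal F=0$ with $\pi V(t_0)=\pi\hat W(t_0)$. By (14) and (6),

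$$\|\hat w-v\|_{X^{s-2}(I_t)}\le Ce^{\gamma(t_0-t)}e^{-\gamma t_0}d_0=Ce^{-\gamma t}d_0\qquad(0\le t\le t_0).$$

In particular, $\pi V(0)$ stays bounded as $t_0\to\infty$. Let $\xi$ be a limit point. By (14), the same estimate holds for $v=u_{\xi,\lambda}$ and all $t\ge0$.

Finally, $\hat w=u$ for $t\ge1$, and $\|\hat w-u\|_{X^{s-2}(I_0)}\le Cd_0$. This proves (iv) and completes the proof of Theorem 1. ∎

## 6. Consequences

**Proof of Corollary 2.** Reversing time if necessary, assume (D). By (iii), the field $G$ satisfies the hypotheses of the finite-dimensional Hopf theorem (see [CR]). Part (i) lifts the resulting branch to solutions of (1). Part (ii) transfers local uniqueness.

Under the additional spectral assumption, $\dim\mathcal H_c=2$ and $\mathcal H_u=0$. The planar periodic orbit is then exponentially attracting or repelling according to the stated sign [CR]. Repulsion gives instability for (1), by (i).

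In the attracting case, suppose that $u$ starts within $X^{s-2}$ distance $d_1$ of the periodic orbit. By (iv) at $t=0$, the corresponding $\xi$ is within $Cd_1$ of the planar orbit. For small $d_1$, the trajectory $\xi(t)$ stays close to that orbit and converges to it exponentially, with asymptotic phase. By (i) and (iv), the same holds for $u$. In particular $|\pi U|$ stays below $\delta$, so $u$ solves (1) for all positive times. ∎

**Proof of Corollary 3.** Apply (iv) with $\mathcal H_c=\mathcal H_u=0$. In the stated special case, (D) follows from compactness of the set of rays of fixed length [H, §24.3]. The energy identity and elliptic unique continuation exclude eigenvalues with nonnegative real part. ∎

**Example: stable self-oscillation in two dimensions.** On the upper unit hemisphere, with height $x_3$ and Dirichlet conditions, consider

$$u_{tt}-\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}+\alpha(\sigma-x_3^2)u_t+u_t^3=0.$$

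Here $\alpha>0$ is small and fixed, and $\sigma$ is the parameter. Rays are great circles folded at the equator. The mean of $x_3^2$ on a ray of length $\pi$ is at most $1/2$, so (D) holds for $\sigma>1/2$.

The Dirichlet eigenfunctions are the spherical harmonics $Y_l^m$ with $l+m$ odd. Their distinct frequencies $\sqrt{l(l+1)}$ are uniformly separated. On each eigenspace, the compression of $x_3^2$ is diagonal, with entries

$$\frac{2l(l+1)-2m^2-1}{4l(l+1)-3}.$$

This equals $3/5$ for the simple ground state $x_3$, and is at most $11/21$ for $l\ge2$.

The damping is a bounded $O(\alpha)$ perturbation of a skew-adjoint generator. So each normalized eigenvector is within $O(\alpha)$ of an unperturbed eigenspace, uniformly in $l$. The energy identity then gives

$$\operatorname{Re}\mu=-\tfrac\alpha2\big(\sigma-\langle x_3^2\varphi,\varphi\rangle\big)+O(\alpha^2)$$

for a normalized Dirichlet eigenfunction $\varphi$ of the corresponding frequency. The pair near $\pm i\sqrt2$ is simple and depends analytically on the parameters. It therefore crosses the imaginary axis transversally at some $\sigma_*=3/5+O(\alpha)$, while all other eigenvalues remain stable.

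There are no quadratic terms, so the first Lyapunov coefficient is obtained by projecting the cubic terms onto the critical mode. This expression is continuous at $\alpha=0$. There the conservative elastic term contributes zero, and $u_t^3$ contributes a negative multiple of $\int x_3^4$. The bifurcation is thus supercritical. Corollary 2 gives orbitally stable periodic solutions for $\sigma$ slightly below $\sigma_*$.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BDL] N. Burq, B. Dehman, J. Le Rousseau, Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold, arXiv:2306.01023; Measure and continuous vector field at a boundary I: propagation equations and wave observability, preprint, 2024.

[BLR] C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, *SIAM J. Control Optim.* 30 (1992).

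[CBA] J.-M. Coron, G. Bastin, B. d'Andréa-Novel, Dissipative boundary conditions for one-dimensional nonlinear hyperbolic systems, *SIAM J. Control Optim.* 47 (2008).

[CR] M. Crandall, P. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, *Arch. Rational Mech. Anal.* 67 (1977).

[DH] C. Dafermos, W. Hrusa, Energy methods for quasilinear hyperbolic initial-boundary value problems, *Arch. Rational Mech. Anal.* 87 (1985).

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[G] P. Gérard, Microlocal defect measures, *Comm. PDE* 16 (1991).

[GL] P. Gérard, É. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, *Duke Math. J.* 71 (1993).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[JL] R. Joly, C. Laurent, Stabilization for the semilinear wave equation with geometric control condition, *Anal. PDE* 6 (2013).

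[KL] G. Keller, C. Liverani, Stability of the spectrum for transfer operators, *Ann. Scuola Norm. Sup. Pisa* 28 (1999).

[KR1] I. Kmit, L. Recke, Fredholm alternative for periodic-Dirichlet problems for linear hyperbolic systems, *J. Math. Anal. Appl.* 335 (2007).

[KR2] I. Kmit, L. Recke, Hopf bifurcation for semilinear dissipative hyperbolic systems, *J. Differential Equations* 257 (2014); preprint version arXiv:1302.1414.

[KR3] I. Kmit, L. Recke, Hopf bifurcation for general 1D semilinear wave equations with delay, arXiv:2011.06824.

[KRT] I. Kmit, L. Recke, V. Tkachenko, Classical bounded and almost periodic solutions to quasilinear first-order hyperbolic systems in a strip, arXiv:1812.08006.

[KT] H. Koch, D. Tataru, On the spectrum of hyperbolic semigroups, *Comm. PDE* 20 (1995).

[Le] G. Lebeau, Équation des ondes amorties, in *Algebraic and Geometric Methods in Mathematical Physics*, Kluwer, 1996.

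[LY] T.-T. Li, W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke University, 1985.

[M] A. Matsumura, Global existence and asymptotics of the solutions of the second-order quasilinear hyperbolic equations with the first-order dissipation, *Publ. RIMS* 13 (1977).

[Ra] J. Ralston, Gaussian beams and the propagation of singularities, in *Studies in Partial Differential Equations*, MAA, 1982.

[Re] M. Renardy, A centre manifold theorem for hyperbolic PDEs, *Proc. Roy. Soc. Edinburgh A* 122 (1992).

[SZ] J. Shatah, C. Zeng, Invariant manifolds for capillary waves and a class of quasilinear PDEs, arXiv:2602.17844.

[T] M. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.

[VI] A. Vanderbauwhede, G. Iooss, Center manifold theory in infinite dimensions, *Dynamics Reported* (N.S.) 1 (1992).
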